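\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{statement}[theorem]{Statement}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm i}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}

\begin{document}

\title{On the formation of an acoustic black hole behind a dispersive shock
for the Gross--Pitaevskii equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semi-infinite beam of the defocusing cubic Schr\"odinger equation meets an
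obstacle. For a repulsive delta or a downward step of any strength, and a beam
which is not supersonic, we prove that near the obstacle the solution converges,
in the mean in time, to an explicit stationary transonic flow. For such beams this
confirms a prediction of Kamchatnov and Pavloff. Nothing is assumed small. The main
step is a boundary entropy inequality on the half line which holds across
dispersive shocks of any amplitude.
\end{abstract}

\section{Introduction}

We study the Gross--Pitaevskii equation with an obstacle,
\begin{equation}\label{eq:gp}
\im\partial_t\psi=-\tfrac12\partial_x^2\psi+V\psi+|\psi|^2\psi,
\qquad V=V_0+\Lambda\delta .
\end{equation}
Here $\Lambda\in\R$, and $V_0$ is real, bounded, zero near $-\infty$ and constant
near $+\infty$. A stationary flow is a solution $e^{-\im\mu t}\Psi(x)$ without zeros.
Its density $\rho=|\Psi|^2$ and its velocity $u=\Im(\Psi'/\Psi)$ have a constant
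product $J$, the current. The speed of sound is $\sqrt\rho$.

We call $\Psi$ a \textit{black hole} if $u$ is nondecreasing, is not constant near
$-\infty$, and
\begin{equation}\label{eq:bh}
(u,\sqrt\rho)\xrightarrow{x\to\pm\infty}(u_\pm,c_\pm)
\quad\text{with}\quad 0<u_-<c_-\ \text{ and }\ 0<c_+<u_+ .
\end{equation}
So the flow accelerates from subsonic to supersonic. The following two examples are
known, see \cite{KP,LRCP}. We recall the formulas in \S\ref{sec:ex}.

\begin{proposition}\label{prop:ex}
Let $V=\Lambda\delta$ with $\Lambda>0$, or $V=-h1_{x>0}$ with $h>0$. Then for every
$r>0$ there is exactly one black hole, up to a constant phase, with $u_-+2c_-=r$.
\end{proposition}

Our initial data describe a beam of amplitude $b>0$ and velocity $v$ on the left of
the obstacle, and vacuum on the right:
\begin{equation}\label{eq:data}
\psi_0\in H^1_{\rm loc}(\R),\qquad \psi_0-be^{\im vx}\in H^1(\R_-),\qquad
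\psi_0\in H^1(\R_+).
\end{equation}
For $V=\Lambda\delta$, Kamchatnov and Pavloff \cite{KP} obtained the following picture
from Whitham's formal modulation theory and from simulations. The inequalities are
their (64) and (65) in our variables.

\begin{statement}\label{stat}
Let $\Psi$ be the black hole with
\begin{equation}\label{eq:inv}
u_-+2c_-=v+2b .
\end{equation}
\begin{description}
\item[1] If $v>u_-$, a dispersive shock is reflected by the obstacle.
\item[2] If also $v<c_-$, the shock leaves the obstacle, near which the solution
settles on $\Psi$.
\item[3] If $v>c_-$, the shock stays attached and $\Psi$ does not form.
\end{description}
\end{statement}

Our result is the following.

\begin{theorem}\label{thm:main}
Let $\Psi$ be a black hole of \eqref{eq:gp} and let $\psi_0$ be any function satisfying
\eqref{eq:data}. Then the solution is global and the following holds.
\begin{description}
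\item[i] If \eqref{eq:inv} holds and $v\le b$, then for every $L>0$
\begin{align}
&\lim_{T\to+\infty}\frac1T\int_0^T\inf_{\vartheta\in\R}
 \|\psi(t)-e^{\im\vartheta}\Psi\|^2_{H^1(-L,L)}\,dt=0,\label{eq:main1}\\
&\lim_{t\to+\infty}\frac1t\int_0^\infty|\psi(t,x)|^2dx=J,\label{eq:main2}\\
&\lim_{t\to+\infty}\int_0^\infty\big(|\psi(t,ts)|^2-\varrho(s)\big)^2ds=0,
\label{eq:main3}
\end{align}
where $\sqrt{\varrho(s)}=\min\{c_+,\frac13(u_++2c_+-s)_+\}$.
\item[ii] Conversely, if \eqref{eq:main1} holds for every $L$, then \eqref{eq:inv}
holds and $v\le c_-$.
\end{description}
\end{theorem}

\begin{remark}
For the potentials of Proposition \ref{prop:ex}, part \textbf{i} applies to all beams
with $-2b<v\le b$. This includes the release of a condensate at rest, and the sonic
beam $v=b$ which is simulated in \cite{KP}. Part \textbf{ii} shows that no black hole
forms in case \textbf{3} of Statement \ref{stat}. We leave open the supersonic beams
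with $b<v\le c_-$, and whether the time average in \eqref{eq:main1} can be removed.
\end{remark}

Transonic flows were proposed as models of black holes by Unruh \cite{Un}, and in
condensates by Garay et al.\ \cite{GACZ}. They were produced in the laboratory by Lahav
et al.\ \cite{La}. Michel, Parentani and Zegers \cite{MPZ} argue that they are
attractors, by linear analysis, modulation theory and numerics. See also \cite{dN,MCP}.

We know of no earlier proof that such a flow forms behind a dispersive shock. For $V=0$,
step data can be treated by inverse scattering, see Jenkins \cite{Je}. Deift and Park
\cite{DP} use inverse scattering with a delta potential, but for even and decaying
solutions of the focusing equation. Stationary subsonic flows past an obstacle are
studied by Hakim \cite{Ha}, Mari\c s \cite{Ma} and Arcoya et al.\ \cite{ALM}. Without
dispersion, Ohnawa and Suzuki \cite{OS} prove the asymptotic stability of transonic flows
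in a finite nozzle. In our problem no inverse scattering transform is available, and the
data are at infinite energy distance from $\Psi$.

The proof starts from the energy of $\psi$ relative to $\Psi$, in the sense of Dafermos
\cite{Da} and of Lin and Zhang \cite{LZ}. We write it in terms of $\psi/\Psi$, following
Lassoued and Mironescu \cite{LM}. An elementary computation shows that it is dissipated
where $u'>0$. But it is infinite, and the two half lines outside the obstacle might feed
the dissipation forever. We show that they supply only $o(T)$ in time $T$. This is a
dispersive form of the boundary entropy inequality of Dubois and LeFloch \cite{DL}.

Across a shock we obtain this inequality from the Lax pair, which is still available on
each half line, as in Fokas, Its and Sung \cite{FIS}. The boundary values are unknown and
we do not compute them. Instead we rescale the logarithm of the Weyl solution. The gradient
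of the limit plays the role of the Floquet exponent of Johnson and Moser \cite{JM}, and has
a subharmonicity property like the one in Craig and Simon \cite{CS}. This forces the
velocities of the waves to be ordered by the spectral parameter, as Levermore \cite{Le}
proved for the Whitham equations of KdV. A trace formula then gives the sign of the flux.

\section{The Lax pair}\label{sec:lax}

Away from the obstacle, up to a phase factor, we have the equation
\begin{equation}\label{eq:nls}
\im\phi_t=-\tfrac12\phi_{xx}+|\phi|^2\phi ,
\end{equation}
with plane waves $A=be^{\im(vx-(v^2/2+b^2)t+\vartheta)}$. It is the compatibility
condition of $N_x=XN$ and $N_t=YN$, where $\sigma_3=\operatorname{diag}(1,-1)$ and
\begin{equation}\label{eq:lax}
X=\im\lambda\sigma_3+Q,\quad Y=-\lambda X+\tfrac\im2\sigma_3(Q_x-Q^2),\quad
Q=\begin{pmatrix}0&\phi\\ \overline\phi&0\end{pmatrix}.
\end{equation}

\begin{notation}
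We use the following conventions.
\begin{enumerate}
\item We write $\lambda=\xi+\im y$ and $\C_+=\{y>0\}$. Real functions on $\C_+$ are
extended evenly in $y$. Subharmonicity is meant in the sense of distributions.
\item For $b>0$ we set $r_\pm=v/2\pm b$. We call $(r_-,r_+)$ the gap and set
$\Sigma=\R\setminus(r_-,r_+)$. On $\C\setminus\Sigma$ we set
$k=\sqrt{b^2-(\lambda-v/2)^2}$, with $\Re k>0$.
\item For a second pair $(u,c)$ the same objects are denoted by $\Sigma_*$ and $k_*$. We set
\begin{align}
e_{u,c}[\phi]&=\tfrac12|(\partial_x-\im u)\phi|^2+\tfrac12(|\phi|^2-c^2)^2,\nonumber\\
\alpha&=\tfrac12(v-u)^2+b^2-c^2,\nonumber\\
f&=\tfrac12b^2v(v-u)^2+(b^2-c^2)\big(b^2v-\tfrac u2(b^2+c^2)\big).\label{eq:f}
\end{align}
\item Integrals over unbounded intervals may be improper.
\end{enumerate}
\end{notation}

Every solution of $N_x=XN$ satisfies
\begin{equation}\label{eq:J}
\partial_x(|N_1|^2-|N_2|^2)=-2y|N|^2 .
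\end{equation}
Let $b>0$. For $\phi=A$ there are solutions
$\mathcal J_A^\pm=e^{\mp kx}e^{\frac\im2\sigma_3\arg A}\mathbf e_\pm(\lambda)$, and
$e^{k(\lambda+v/2)t}\mathcal J_A^+$ solves both equations. Its growth rate in time is
\begin{equation}\label{eq:gamma}
\gamma_{v,b}(\lambda):=\Re\Big(k\Big(\lambda+\frac v2\Big)\Big)
=\Re k\,\Big(\xi+\frac v2+\frac{(\Im k)^2}{\xi-v/2}\Big).
\end{equation}

Now fix the time and let $\phi-A\in H^1\cap L^1(\R)$. Let $\mathcal J^\pm$ be the Jost
solutions, asymptotic to $\mathcal J_A^\pm$ at $\pm\infty$. We set
\begin{gather*}
a[\phi]=\frac{\det(\mathcal J^+,\mathcal J^-)}{\det(\mathcal J^+_A,\mathcal J^-_A)},
\qquad M[\phi]=\int(|\phi|^2-b^2),\\
P[\phi]=\int\Im\big(\overline\phi(\partial_x-\im v)\phi\big),\qquad
E[\phi]=\int e_{v,b}[\phi].
\end{gather*}
We use these classical facts, see \cite[Part One, Ch.~I]{FT}. The function $a$ is
holomorphic in $\C\setminus\Sigma$, depends continuously on $\phi-A\in L^1$, and $|a|$ is
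even in $y$. If $\phi-A\in C_c^\infty$, then:
\begin{itemize}
\item $a$ has finitely many zeros $\lambda_j$, which are simple and lie in the gap;
\item $|a|\ge1$ on $\Sigma$, and $ka$ is a holomorphic function of $k$ near $r_\pm$;
\item for any real $u$, with $\ell=\lambda-u/2\to\infty$ in $\overline{\C_+}$,
\begin{equation}\label{eq:exp}
\log a=\im\big(g_1\ell^{-1}+g_2\ell^{-2}+g_3\ell^{-3}\big)+O(\ell^{-4}).
\end{equation}
\end{itemize}
Here $2g_1$, $4g_2$ and $8g_3$ are the integrals of $|\phi|^2$,
$\Im(\overline\phi(\partial_x-\im u)\phi)$ and $|(\partial_x-\im u)\phi|^2+|\phi|^4$,
each minus its value for $A$.

Since $E$ does not control $M$ and $P$, we renormalize $a$, in the spirit of Koch and Liao
\cite{KL}.

\begin{lemma}\label{lem:H}
The function
\[
H[\phi]=\log|a|-\Re\frac{M+b^{-2}(\lambda-v/2)P}{2k}
\]
is subharmonic in $\C\setminus\Sigma$. With constants independent of $\phi$, we have
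$H\le CE$ on each compact subset of $\C\setminus\Sigma$, and
\begin{equation}\label{eq:H}
H\ge-C_\varepsilon E\min\{1,|y|\}\quad\text{at distance at least $\varepsilon$ from the gap.}
\end{equation}
\end{lemma}

\begin{proof}
By the symmetries and by density we may take $v=0$, $b=1$ and $\phi-A\in C_c^\infty$. Set
\[
d\sigma=\frac{\log|a(s)|}{\pi\sqrt{s^2-1}}\,ds\ge0,\qquad k_j=k(\lambda_j),\qquad
z_j=\frac{kk_j}{1-\lambda\lambda_j}.
\]
The Poisson--Jensen formula in $\C\setminus\Sigma$ reads
\[
\log|a|=\int_\Sigma\sgn(s)\Re\frac{k}{s-\lambda}\,d\sigma-\sum_j\Re\artanh z_j .
\]
The first kernel is positive and the second is the Green function. Comparing with
\eqref{eq:exp} we get
\begin{gather*}
M=2\int|s|\,d\sigma-2\sum k_j,\qquad
P=\int\sgn(s)(4s^2-2)\,d\sigma-2\sum\lambda_jk_j,\\
E=4\int|s|(s^2-1)\,d\sigma+\tfrac43\sum k_j^3 .
\end{gather*}
Therefore $H=\int h_s\,d\sigma+\sum h_j$ with
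\begin{align*}
\sgn(s)h_s&=\Re\Big(\frac k{s-\lambda}-\frac{s+\lambda(2s^2-1)}k\Big)
=(s^2-1)\Re\Big(\frac1{k(\lambda-s)}-\frac{2\lambda}k\Big),\\
h_j&=\Re\Big(\frac{(1+\lambda\lambda_j)k_j}k-\artanh z_j\Big)
=\Re\Big(\frac{\lambda^2k_j^3}{k(1-\lambda\lambda_j)}+z_j-\artanh z_j\Big).
\end{align*}
We use the second expressions when $s$ or $\lambda_j$ is very close to $\pm1$, and the first
ones otherwise. This gives the upper bound.

For \eqref{eq:H}, we drop the positive kernel from the first expression of $h_s$. At distance
$\varepsilon/2$ or more from the gap, the remaining functions are $O(|s|(s^2-1))$ and
$O(k_j^3)$. They are harmonic for $y\ne0$ and vanish on $\Sigma$, which gives the factor
$\min\{1,|y|\}$.
\end{proof}

By \eqref{eq:H}, $H+C_\varepsilon E$ is a positive harmonic function in $\C_+$ away from the
gap. Hence on bounded horizontal segments away from the gap the $L^1$ norm of $H$ is $O(E)$,
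uniformly in $y$. In particular $H/E$ is uniformly integrable on compact sets which do not
meet $[r_-,r_+]$.

Let $u\in\R$, $c>0$ and $W=\Re k_*^3$. This function is harmonic in $\C\setminus\Sigma_*$,
positive on the gap of $(u,c)$ and zero on $\Sigma_*$, where
\[
-2\partial_yW(\xi+\im0)=\omega:=6|\ell|\sqrt{\ell^2-c^2},\qquad \ell=\lambda-u/2.
\]
We fix a radial $\chi\in C_c^\infty(\C,[0,1])$ equal to $1$ near the closures of both gaps.
We set $\kappa=\Delta(\chi W)$ on $\C\setminus\R$, a bounded function.

\begin{lemma}[Trace Inequality]\label{lem:trace}
For $M_0,T\in\R$ let $G=\log a-\frac{M_0}{2k}+Tk(\lambda+\frac v2)$. Then
\begin{equation}\label{eq:trace}
\int_\R\big(e_{u,c}[\phi]-e_{u,c}[A]\big)dx-\alpha M_0+fT\ \ge\
\frac2{3\pi}\int_\C\kappa\,\Re G .
\end{equation}
\end{lemma}

\begin{proof}
By density and uniform integrability we may take $\phi-A\in C_c^\infty$. In
$\overline{\C_+}$ we have $G=\im\sum_{j=-2}^3g_j\ell^{-j}+O(\ell^{-4})$ with real $g_j$. Set
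\[
\mathcal L[G]=4g_3-2c^2g_1-\tfrac12c^4g_{-1}.
\]
By \eqref{eq:exp}, $\mathcal L[\log a]$ is the first integral in \eqref{eq:trace}. With
$q=(v-u)/2$, the triple $(g_{-1},g_1,g_3)$ equals
\begin{align*}
&\big(0,\ \tfrac12,\ \tfrac12q^2+\tfrac14b^2\big)&&\text{for }1/(2k),\\
&\big(-u,\ \tfrac12b^2v,\ \tfrac12b^2vq^2+\tfrac14b^4q+\tfrac18b^4v\big)
&&\text{for }k(\lambda+v/2).
\end{align*}
These give $\mathcal L=\alpha$ and $\mathcal L=f$. So the left side of \eqref{eq:trace} is
$\mathcal L[G]$.

We apply Green's formula to $(1-\chi)W$ and $\Re G$ in the two halves of a large disc
$|\ell|<r$. The upper semicircle contributes $-\Im\int G\,dk_*^3$. Since
\[
\frac{dk_*^3}{d\ell}=3\im\Big(\ell^2-\frac{c^2}2-\frac{c^4}{8\ell^2}+O(\ell^{-4})\Big),
\]
this tends to $\frac{3\pi}4\mathcal L[G]$. The lower semicircle gives the same. Hence
\[
\frac{3\pi}2\mathcal L[G]=\int_\C\kappa\Re G+\int_\R(1-\chi)\,\omega\log|a|\,d\xi ,
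\]
and the last term is nonnegative.
\end{proof}

\begin{lemma}\label{lem:jost}
If $\phi=A$ on $(-\infty,x-1]$ and $\|\phi-A\|_{L^1(x-1,x)}\le1$, then
\[
\log|\mathcal J_1^+(x)|=\log|a|-x\Re k+O(1),
\]
uniformly in $\phi$ and $x$, and locally uniformly in $\lambda\in\C_+$.
\end{lemma}

\begin{proof}
We translate to $x=0$. By Gronwall's inequality $|\mathcal J^-(0)|\lesssim1$. By
\eqref{eq:J} we have $|\mathcal J_2^+|<|\mathcal J_1^+|$, and
$|\mathcal J_2^-(0)|-|\mathcal J_1^-(0)|\gtrsim1$ because $\mathcal J^-=\mathcal J_A^-$ on
$(-\infty,-1]$. So $|\det(\mathcal J^+,\mathcal J^-)|\sim|\mathcal J_1^+(0)|$.
\end{proof}

\section{Relative energy, entropy inequalities and proof of Theorem \ref{thm:main}}

We fix $R>0$ so that $V$ is constant on each of the half lines $\pm x\ge R$. There
$\sqrt\rho$ solves an autonomous Newton equation, with linearization
$z''=4(c_\pm^2-u_\pm^2)z$ at $c_\pm$. So $c_+$ is a center, and $\rho$ is constant for
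$x\ge R$. For $x\le-R$ the first integral is
\begin{equation}\label{eq:sol}
\tfrac14\rho'^2=(c_-^2-\rho)^2(\rho-u_-^2).
\end{equation}
After increasing $R$, on $(-\infty,-R]$ the function $u'$ is positive and decays
exponentially. Also $\rho-c_-^2$, $u-u_-$ and all their derivatives are $O(u')$ there.

Let $\chi_-$ be smooth and monotone, equal to $1$ for $x\le-R-1$ and to $0$ for $x\ge-R$.
We write $\psi=\chi_-A+\eta$, where $A(0)=be^{\im vx}$. The form domain of
$-\frac12\partial_x^2+V$ is $H^1$, so the equation for $\eta$ is locally well posed in
$H^1(\R)$ by the contraction principle.

We call $\psi$ \textit{regular} if $\eta(0)$ has compact support and lies in the domain of
that operator. Such data are dense. For them, by the usual regularity theory \cite{Caz},
$\eta$ is $C^1$ in $L^2$ and continuous in the domain, and $x\eta$ is continuous in $L^2$.

Set $w=e^{\im\mu t}\psi/\Psi$, $\beta=\rho'/(2\rho)$ and
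\begin{gather*}
n=|w|^2-1,\qquad p=\Im(\overline ww_x),\qquad e=\tfrac12\rho|w_x|^2+\tfrac12\rho^2n^2,\\
d=u'\big(\rho|w_x|^2+\tfrac12\rho^2n^2\big)\ge u'e,\qquad \mathcal D(t)=\int_\R d\,dx .
\end{gather*}
The potential disappears from the equation for $w$, which is
\begin{equation}\label{eq:w}
\im w_t=-\tfrac12w_{xx}-(\beta+\im u)w_x+\rho nw .
\end{equation}
For regular solutions $w(t)\in H^2_{\rm loc}$.

\begin{lemma}\label{lem:laws}
Regular solutions satisfy
\begin{align}
&(\rho n)_t+(\rho p+Jn)_x=0,\label{eq:mass}\\
&p_t+\big(|w_x|^2+\tfrac12\rho n^2+\rho n+up-\tfrac12\beta n_x-\tfrac14n_{xx}\big)_x=d/J,
\label{eq:mom}\\
&e_t+\big(-\rho\Re(\overline w_xw_t)-\tfrac12J|w_x|^2+\tfrac12J\rho n^2\big)_x=-d .
\label{eq:en}
\end{align}
By density, \eqref{eq:mass} and \eqref{eq:mom} hold for all solutions.
\end{lemma}

\begin{proof}
Recall that $\rho u=J$, so $u'=-2\beta u$. For \eqref{eq:mass} we multiply \eqref{eq:w} by
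$2\rho\overline w$ and take the imaginary part. For \eqref{eq:mom} we use
$p_t=\Im(\overline ww_t)_x-2\Im(\overline w_xw_t)$ and
\begin{align*}
\Im(\overline ww_t)&=\tfrac14n_{xx}-\tfrac12|w_x|^2+\tfrac12\beta n_x-up-\rho n(1+n),\\
\Im(\overline w_xw_t)&=\tfrac14(|w_x|^2)_x+\beta|w_x|^2-\tfrac14\rho(n^2)_x .
\end{align*}
Finally let $B=-\frac12(\rho w_x)_x+\rho^2nw=\im\rho(w_t+uw_x)$. Then
\begin{align*}
e_t-\big(\rho\Re(\overline w_xw_t)\big)_x&=2\Re(\overline Bw_t)=-2u\Re(\overline Bw_x)\\
&=\frac u{2\rho}(\rho^2|w_x|^2)_x-\frac{J\rho}2(n^2)_x ,
\end{align*}
which is \eqref{eq:en}.
\end{proof}

We divide the proof of Theorem \ref{thm:main} into five propositions.

\begin{proposition}[Linear Growth]\label{prop:apriori}
All solutions are global. For a constant $K$ depending on $\psi_0$ only through a bound for
$\|\eta(0)\|_{H^1}$,
\[
\mathcal E(t):=1+\int_{-\infty}^{-R}e_{v,b}[\psi]
+\int_{-R}^\infty\big(|\psi_x|^2+|\psi|^2+|\psi|^4\big)\le K(1+t).
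\]
\end{proposition}

The next two propositions concern \eqref{eq:nls} on $x>0$, with no boundary condition. We
say that $\phi$ is a \textit{$K$-solution with far field $(v,b)$}, where $b\ge0$, if for a
corresponding plane wave $A$
\begin{gather*}
\phi-A\in C^0([0,\infty),H^2\cap L^1(\R_+))\cap C^1([0,\infty),L^2(\R_+)),\\
\|\phi(0)-A(0)\|_{H^1}\le K,\qquad \int_0^\infty e_{v,b}[\phi(t)]\,dx\le K(1+t).
\end{gather*}
Given constants $u\in\R$ and $c>0$, we set
\[
\mathcal Q(T)=\int_0^\infty\big(e_{u,c}[\phi(T)]-e_{u,c}[\phi(0)]\big)dx+fT .
\]
Lemma \ref{lem:laws} remains valid, with zero right hand sides, when $\Psi$ is replaced by
the plane wave $(u,c)$. The flux in \eqref{eq:en}, evaluated on $A$, is then the constant $f$
of \eqref{eq:f}. So $\mathcal Q(T)$ is the relative energy which has entered through $x=0$.

Below, $o(T)$ refers to $T\to+\infty$ and is uniform over all $K$-solutions.

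\begin{proposition}[Entropy Inequality for Rarefactions]\label{prop:rar}
Suppose that, for one choice of the signs, $u\mp2c=v\mp2b$ and $0<u\pm c\le v\pm b$. Let
$\widetilde c(s)$ equal $c$ for $s\le u\pm c$, equal $b$ for $s\ge v\pm b$, and be affine in
between. Then
\[
\mathcal Q(T)\ge\frac14\int_0^\infty\big(|\phi(T,x)|^2-\widetilde c(x/T)^2\big)^2dx-o(T).
\]
\end{proposition}

\begin{proposition}[Entropy Inequality for Shocks]\label{prop:shock}
Suppose that $u-2c=v-2b$, $c\ge b>0$ and $v+b\ge0$. Then $\mathcal Q(T)\ge-o(T)$.
\end{proposition}

The condition $v+b\ge0$ cannot be dropped. Indeed, for $\phi=A$ we have $\mathcal Q(T)=fT$,
with $f=4b^2(v+b)(c-b)^2+O((c-b)^3)$.

\begin{proposition}[Selection]\label{prop:sel}
If \eqref{eq:main1} holds for every $L$, then \eqref{eq:inv} holds and $u_-+v\le2b$.
\end{proposition}

\begin{proposition}[Local Decay]\label{prop:loc}
If $\int_0^T\mathcal D\,dt=o(T)$, then $\int_0^T\int_{-L}^Le\,dx\,dt=o(T)$ for every $L$.
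\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given \eqref{eq:inv}, the inequality $u_-+v\le2b$ is the same as $v\le c_-$. So \textbf{ii}
is Proposition \ref{prop:sel}.

To prove \textbf{i}, suppose first that $\psi$ is regular. Up to a phase factor,
$\psi(t,R+x)$ is a $K$-solution with far field $(u_++2c_+,0)$. Let $\mathcal Q_+$ be its
functional for the pair $(u_+,c_+)$. Proposition \ref{prop:rar} applies with the lower signs,
and $\widetilde c^{\,2}=\varrho$.

Similarly $\psi(t,-R-x)$ is a $K$-solution with far field $(-v,b)$. Let $\mathcal Q_-$ be its
functional for the pair $(-u_-,c_-)$. By \eqref{eq:inv}, Proposition \ref{prop:rar} applies
with the upper signs if $c_-\le b$. If $c_-\ge b$, Proposition \ref{prop:shock} applies,
because $v\le b$. In both cases $\mathcal Q_-(T)\ge-o(T)$.

Integrating \eqref{eq:en} we obtain
\[
\int_0^T\mathcal D\,dt+\mathcal Q_-(T)+\mathcal Q_+(T)
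+\Big[\int_{-R}^Re+\int_{-\infty}^{-R}\big(e-e_{u_-,c_-}[\psi]\big)\Big]_{t=0}^{t=T}=0 .
\]
The last integrand is $O(u'(1+|\psi|^2+|\psi||\psi_x|))$, so its integral is
$O(\mathcal E^{3/4})$. Therefore
\begin{equation}\label{eq:small}
\int_0^T\mathcal D\,dt+\int_0^\infty\big(|\psi(T,x)|^2-\varrho(x/T)\big)^2dx=o(T).
\end{equation}
This is uniform for $\eta(0)$ in a bounded subset of $H^1$. By density it holds for all
solutions, and it gives \eqref{eq:main3}.

By Poincar\'e's inequality,
$\inf_\vartheta\|w-e^{\im\vartheta}\|_{H^1(-L,L)}^2\le C_L\int_{-L}^Le$. So
\eqref{eq:small} and Proposition \ref{prop:loc} give \eqref{eq:main1}. Finally, by
\eqref{eq:mass},
\[
\frac d{dt}\int(1-\chi_-)|\psi|^2=J-\int\chi_-'(\rho p+Jn)=J+O(\mathcal D^{1/2}+\mathcal D).
\]
The mass in a bounded interval is $O(\mathcal E^{1/2})$, so \eqref{eq:main2} follows.
\end{proof}

\section{Proof of Proposition \ref{prop:apriori}}

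Where $\rho$ and $u$ are constant we have, for real $U$ and $\Pi$,
\begin{equation}\label{eq:alg}
\begin{aligned}
&\tfrac12|(\partial_x-\im(u+U))\psi|^2+\tfrac12(|\psi|^2-\rho-\Pi)^2\\
&\qquad=e-U\rho p+(\tfrac12U^2-\Pi)\rho n+\tfrac12(\rho U^2+\Pi^2).
\end{aligned}
\end{equation}
Let $\psi$ be regular. We consider the density $e-\alpha_1p+\alpha_2\rho n$, where
$\alpha_j'=C_j\chi_-u'$ and
\[
\alpha_1(-\infty)=c_-^2(v-u_-),\qquad \alpha_2(-\infty)=\tfrac12(v-u_-)^2+c_-^2-b^2 .
\]
We take $C_1>0$ so large that $\alpha_1/J+C_1\chi_-/\rho\ge0$ on $\R$. Then we take $C_2$ so
large that, for $x>R$, the density minus its value at $\psi=0$ is comparable to
$|\psi_x|^2+|\psi|^2+|\psi|^4$.

Let $\mathcal F$ be the integral of the density, after subtracting on $\R_\pm$ its limit at
$\pm\infty$. By \eqref{eq:alg}, for $x<-R$ the integrand is
$e_{v,b}[\psi]+O(u'(1+|\psi|^2+|\psi||\psi_x|))$. Hence
\[
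C^{-1}\mathcal E-C\le\mathcal F\le C\mathcal E .
\]

We differentiate $\mathcal F$ by Lemma \ref{lem:laws}. The fluxes at $\pm\infty$ are
constants. The terms with $|w_x|^2$ and $n^2$ add up to
\[
-\int\big(1+\alpha_1/J+C_1\chi_-/\rho\big)\,d\,dx\le-\mathcal D .
\]
We integrate by parts the terms with $n_x$ and $n_{xx}$. What remains is bounded by
\[
C\int u'(|n|+|p|)\le C\int u'(1+e)^{3/4}\le C(1+\mathcal D)^{3/4}.
\]
So $\dot{\mathcal F}\le C$, which is the required bound.

The quantity $\mathcal E$ controls $\|\psi\|_{L^\infty}$. By Gronwall's inequality
$\|\eta(t)\|_{H^1}$ is then bounded on bounded time intervals, in terms of
$\|\eta(0)\|_{H^1}$. Global existence and the general case follow by density. \qed

\section{Rarefaction waves: proof of Proposition \ref{prop:rar}}

Set $\widetilde u=u\pm2(\widetilde c-c)$ and $\widetilde\rho=\widetilde c^{\,2}$. These
profiles are Lipschitz and $\widetilde u$ is nondecreasing. Evaluated at $s=x/(1+t)$, they
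solve the Euler equations $R_1=R_2=0$, where
\[
R_1=\widetilde u_t+\widetilde u\widetilde u_x+\widetilde\rho_x,\qquad
R_2=\widetilde\rho_t+(\widetilde\rho\widetilde u)_x .
\]
We mollify both profiles in $s$ at a small scale $\varepsilon$ and keep the notation. They
still equal $(u,c^2)$ near $x=0$ and $(v,b^2)$ for $x\ge C(1+t)$. Moreover
\[
\widetilde u_x\ge0,\qquad |R_j|\le C\varepsilon(1+t)^{-1},\qquad
|\widetilde u_{xxx}|\le C_\varepsilon(1+t)^{-3}.
\]
Let $D=\partial_x-\im\widetilde u$, $z=|\phi|^2-\widetilde\rho$ and
$\widetilde e=\frac12|D\phi|^2+\frac12z^2$. Formula \eqref{eq:alg} and Lemma \ref{lem:laws},
for the plane wave $(u,c)$, give the modulated energy identity, compare \cite{LZ},
\[
\frac d{dt}\Big(\int_0^\infty\widetilde e\,dx-\mathcal Q\Big)
=\int_0^\infty\Big(-\widetilde u_x\big(|D\phi|^2+\tfrac12z^2\big)
+\tfrac14\widetilde u_{xxx}|\phi|^2-R_1\Im(\overline\phi D\phi)-R_2z\Big)dx .
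\]
Here the constant fluxes at $+\infty$ have cancelled. By the energy bound, the right side is
at most $C\varepsilon+C_\varepsilon(1+t)^{-2}$. Hence
\[
\mathcal Q(T)\ge\frac12\int_0^\infty z(T)^2dx-C\varepsilon T-C_\varepsilon .
\]
The square of the $L^2$ distance from $\widetilde\rho(T)$ to $\widetilde c(\cdot/T)^2$ is
$O(\varepsilon^2T+1)$. Since $\varepsilon$ is arbitrary, the proposition follows. \qed

\section{Dispersive shocks: proof of Propositions \ref{prop:shock} and \ref{prop:sel}}

Consider any sequence of $K$-solutions $\phi$ with far field $(v,b)$, $b>0$, and any
sequence $T\to+\infty$. We omit the index and pass to subsequences freely. For Proposition
\ref{prop:shock} it is enough to show that $\liminf\mathcal Q(T)/T\ge0$ along a subsequence.

For $\lambda\in\C_+$, the Weyl solution
\[
N(t,x)=e^{k(\lambda+v/2)t}\,\mathcal J^+(t,x)/\mathcal J_1^+(0,0)
\]
solves both equations of the Lax pair. By \eqref{eq:J}, $m=N_2/N_1$ satisfies $|m|<1$. We set
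\[
\Gamma_T(t,x;\lambda)=T^{-1}\log|N_1(Tt,Tx;\lambda)|,\qquad 0\le t\le1,\quad x\ge0 .
\]
This is harmonic in $\lambda\in\C_+$ and vanishes at $t=x=0$. By \eqref{eq:lax},
\begin{equation}\label{eq:grad}
|\partial_x\Gamma_T+y|\le F_T,\qquad |\partial_t\Gamma_T-2\xi y|\le(1+|\lambda|)F_T,
\end{equation}
where $F_T=(1+|\phi|^2+|\phi_x|)(Tt,Tx)$. By the energy bound, $F_T$ is bounded in
$L^\infty_tL^2(0,L)$ for each $L$.

So $\Gamma_T$ is H\"older continuous in $(t,x)$, uniformly in $T$ and for bounded $x$ and
$\lambda$. We may assume that $\Gamma_T\to\Gamma$ locally uniformly on
$[0,1]\times[0,\infty)\times\C_+$. The limit has the same H\"older bounds, and so it is
bounded on bounded sets. It satisfies \eqref{eq:grad} with a weak limit $F$ of $F_T$. We also
regard $\Gamma$ as an $H^1_{\rm loc}$ function of $(t,x)$ with values in
$L^2(\C,e^{-|\lambda|}d\xi dy)$.

The quantity $|N_1|^2-|N_2|^2=2y\int_x^\infty|N|^2$ lies between
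$2y\min_{[x,x+1]}|N_1|^2$ and $|N_1|^2$. By \eqref{eq:J} it decays in $x$ at rate at least
$2y$. Hence
\begin{equation}\label{eq:mono}
\partial_x\Gamma\le-y\quad\text{for }\lambda\in\C_+ .
\end{equation}

\begin{lemma}\label{lem:far}
For each $(t,x)$ the function $h=\Gamma(t,x;\cdot)-t\gamma_{v,b}+x\Re k$ is subharmonic in
$\C\setminus\Sigma$, and harmonic there if $t=0$. It satisfies
$h\ge-C_\varepsilon\min\{1,|y|\}$ at distance at least $\varepsilon$ from the gap. If it is
harmonic in $\C\setminus\Sigma$, then $h\ge0$.
\end{lemma}

\begin{proof}
In the unscaled variables let $z=\phi(t,x)-A(t,x)$. We define $\phi^{t,x}(x')=\phi(t,x')$ for
$x'\ge x$, and
\[
\phi^{t,x}(x')=A(t,x')+z\big(1-(1+|z|)(x-x')\big)_+\quad\text{for }x'<x .
\]
The added piece has energy $O(1+|z|^3)$. By the Gagliardo--Nirenberg inequality
$|z|^3\le C(1+t)$, so $E[\phi^{t,x}]\le C(1+t)$.

Let $M_0=M[\phi^{0,0}]$. The energy and momentum of $\phi^{0,0}$ are $O(1)$. Lemmas
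\ref{lem:H} and \ref{lem:jost} therefore give, locally uniformly in $\C_+$,
\begin{gather}
\Gamma_T(t,x)-t\gamma_{v,b}+x\Re k=h_T+O(T^{-1}),\label{eq:rep}\\
h_T:=\frac1T\Big(\log|a|-\Re\frac{M_0}{2k}\Big)
=\frac HT+\Re\frac{M-M_0+b^{-2}(\lambda-v/2)P}{2Tk},\nonumber
\end{gather}
where $a$, $H$, $M$ and $P$ are those of $\phi^{Tt,Tx}$.

Both $\Gamma_T$ and $H/T$ are bounded on compact subsets of $\C_+$. So $(M-M_0)/T$ and $P/T$
are bounded. Subharmonicity and the lower bound now follow from Lemma \ref{lem:H}. For $t=0$
we have $H/T\to0$, so $h$ is harmonic. Finally, $h$ is bounded below on $\C$, and has
nonnegative lower limits on $\Sigma\setminus\{r_\pm\}$. The last assertion follows from the
extended maximum principle.
\end{proof}

\begin{lemma}\label{lem:sub}
Fix $\sigma\in\R$. For almost every line with direction $(1,\sigma)$, and every segment
$[q,q']$ of it in $[0,1]\times[0,\infty)$, there is a subharmonic function $S$ on $\C$ with
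\begin{equation}\label{eq:S}
|\Gamma(q')-\Gamma(q)|\le S\le\Gamma(q')+\Gamma(q)-2\min_{[q,q']}\Gamma .
\end{equation}
Moreover, for almost every $(t,x)$, the function
$|\partial_t\Gamma+\sigma\partial_x\Gamma|$ is subharmonic on $\C$ for all $\sigma\in\R$.
\end{lemma}

\begin{proof}
By Fatou's lemma, on almost every line the integral of $F_T$ is bounded along a subsequence.
Let $\Phi$ be the transfer matrix of $Z=Y+\sigma X$ along the segment from $Tq$ to $Tq'$. It
is entire in $\lambda$ and $\det\Phi=1$. Its norm is even in $y$, by the symmetry of
\eqref{eq:lax}. So the functions $T^{-1}\log\|\Phi\|$ are subharmonic, nonnegative and
locally uniformly bounded. Let $S$ be a weak limit.

For $\lambda\in\C_+$ let $\nu=N_1/N_1(Tq)$ on the segment. Since
$\|\Phi\|=\|\Phi^{-1}\|$, at the end point we have
$\sqrt2\|\Phi\|\ge\max\{|\nu|,|\nu|^{-1}\}$. On the other hand, along the segment
$(\Phi_{12}/\nu)'=Z_{12}/\nu^2$. The other entries are determined by $\Phi N(Tq)=N$ and
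$\det\Phi=1$. As $|m|<1$, we get
\[
\|\Phi\|\le C\Big(|\nu|+|\nu|^{-1}+|\nu|\int|Z_{12}|\,|\nu|^{-2}\Big).
\]
These two bounds give \eqref{eq:S}.

Let $g=\partial_t\Gamma+\sigma\partial_x\Gamma$. On almost every line $\Gamma$ is absolutely
continuous, and \eqref{eq:S} gives $|\int g|\le S\le\int|g|$, with integrals over $[q,q']$.
We shrink the segment to a Lebesgue point of $g$. Then $|g|$ is a limit in
$L^2_{\rm loc}(\C)$ of subharmonic functions. This proves the last assertion for rational
$\sigma$, and so for all $\sigma$ by continuity.
\end{proof}

The next lemma, proved in \S\ref{sec:ex}, contains the ordering of the velocities.

\begin{lemma}\label{lem:cone}
Let $g$ be harmonic in $\C_+$ with $|g-2\xi y|\le C(1+|\lambda|)$, and let $|g|$ be
subharmonic on $\C$. If $g(\xi_1+\im y_1)=0$ with $y_1>0$, then $\Delta g\le0$ in the half
plane $\xi<\xi_1-y_1$.
\end{lemma}

\begin{lemma}\label{lem:out}
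Let $v+b\ge0$. Then $\Gamma(t,0;\lambda)\ge0$ for all $t\in[0,1]$ and all $\lambda$ in the
sector $\mathcal S=\{\xi-|y|>r_+\}$. Moreover $\Gamma(1,0;\cdot)$ is subharmonic in
$\C\setminus(-\infty,r_-]$.
\end{lemma}

\begin{proof}
Fix $\lambda_1\in\mathcal S\cap\C_+$ and let $\Gamma_1=\Gamma(\cdot,\cdot;\lambda_1)$. Suppose
that $\Gamma_1(t,0)$ takes a value $-\varepsilon<0$, and let $t_0$ be the first time it does.

For $0\le\zeta\in C_c^\infty(\C\setminus\Sigma)$ set
\[
\mathcal N(t,x)=\int_\C\Gamma(t,x;\cdot)\,\Delta\zeta .
\]
This counts, with weight $\zeta$, the dark solitons to the right of $x$. It is continuous and
belongs to $H^1_{\rm loc}$. By Lemma \ref{lem:far}, $\mathcal N\ge0$ and
$\mathcal N(0,\cdot)=0$.

At almost every $(t,x)$ we take $\sigma=-\partial_t\Gamma_1/\partial_x\Gamma_1$, which is
possible by \eqref{eq:mono}. Then $g=\partial_t\Gamma+\sigma\partial_x\Gamma$ vanishes at
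$\lambda_1$. By \eqref{eq:grad} and Lemmas \ref{lem:sub} and \ref{lem:cone}, $\Delta g\le0$
in $\C\setminus\Sigma$. So $\partial_t\mathcal N+\sigma\partial_x\mathcal N\le0$, that is,
\begin{equation}\label{eq:jac}
\partial_t\Gamma_1\,\partial_x\mathcal N-\partial_x\Gamma_1\,\partial_t\mathcal N\le0 .
\end{equation}

Let $0\le\theta\in C_c^\infty(-\infty,-\varepsilon)$. For $t\le t_0$ the function
$\theta(\Gamma_1)$ vanishes near $x=0$, and by \eqref{eq:mono} also for large $x$. Consider
\[
I(t)=-\int_0^\infty\mathcal N\,\theta(\Gamma_1)\,\partial_x\Gamma_1\,dx\ge0 .
\]
This is continuous and $I(0)=0$. An integration by parts, justified by mollification, gives
on $(0,t_0)$
\[
I'=\int_0^\infty\theta(\Gamma_1)
\big(\partial_t\Gamma_1\,\partial_x\mathcal N-\partial_x\Gamma_1\,\partial_t\mathcal N\big)dx .
\]
By \eqref{eq:jac}, $I(t_0)=0$. By \eqref{eq:mono}, $\Gamma_1(t_0,x)<-\varepsilon$ for all
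$x>0$. Since $\theta$ is arbitrary, $\mathcal N(t_0,x)=0$ for $x>0$, and so also for $x=0$.

Since $\zeta$ is arbitrary, $\Gamma(t_0,0;\cdot)$ is harmonic in $\C\setminus\Sigma$. Lemma
\ref{lem:far} now gives $-\varepsilon\ge t_0\gamma_{v,b}(\lambda_1)$. But
$\gamma_{v,b}(\lambda_1)>0$ by \eqref{eq:gamma}, because $\xi_1+v/2>v+b\ge0$. This
contradiction proves the first assertion.

Next we use \eqref{eq:S} with $q=(0,x)$ and $q'=(1,x)$, and let $x\to0$ through admissible
lines. By the first assertion, both bounds converge to $\Gamma(1,0;\cdot)$, uniformly on
bounded subsets of $\mathcal S$. So this function is subharmonic in $\mathcal S$. It is
subharmonic in $\C\setminus\Sigma$ by Lemma \ref{lem:far}. The point $r_+$ is removable, since
the function is bounded near it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shock}]
We choose $x_0\in[0,1]$ with $|\phi(T,x_0)|^4\le CT$. The piece added in $\phi^{T,x_0}$ then
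has energy $O(T^{3/4})$. We also have
\[
\int_0^\infty\big(e_{u,c}[\phi(0)]-e_{u,c}[A]\big)dx=\alpha M_0+O(1).
\]
Therefore
\[
\mathcal Q(T)\ge\int_\R\big(e_{u,c}[\phi^{T,x_0}]-e_{u,c}[A]\big)dx-\alpha M_0+fT-CT^{3/4}.
\]
We apply Lemma \ref{lem:trace}. By \eqref{eq:rep}, $T^{-1}\Re G$ converges to
$\gamma:=\Gamma(1,0;\cdot)$ off the real axis. It is uniformly integrable on the support of
$\kappa$. So
\[
\liminf\frac{\mathcal Q(T)}T\ge\frac2{3\pi}\int_\C\kappa\gamma .
\]

It remains to see that this integral is nonnegative. The hypotheses say that the two gaps have
the same left end and that $\Sigma_*\subset\Sigma$. We remove from $\chi$, by smooth cutoffs,
two discs of radius $\varepsilon$ around the points $u/2\pm c$. Since $\gamma$ is locally
bounded, this changes the integral by $O(\varepsilon^{3/2})$. We write the new cutoff as
$\chi_1+\chi_2$, with $\chi_j\ge0$ smooth and even in $y$. We arrange that the support of
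$\chi_1$ misses $\Sigma_*$, and that the support of $\chi_2$ meets $\R$ only in the interior
of $\Sigma_*$.

The contribution of $\chi_1$ is $\int\chi_1W\Delta\gamma$. On its support $\Delta\gamma$ is a
nonnegative measure by Lemma \ref{lem:out}. It is carried by the gap of $(u,c)$, where $W>0$.

By Green's formula, the contribution of $\chi_2$ is
$\int_\R\chi_2\,\omega\,\gamma(\xi+\im0)\,d\xi$. The boundary values of $\gamma$ on $\Sigma$
are nonnegative by Lemma \ref{lem:far}. So both contributions are nonnegative, and we let
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sel}]
For each $T$ we take a regular solution whose $H^1$ distance from $\psi$ on $[0,T]$ is at most
$1/T$. We reflect it as in the proof of Theorem \ref{thm:main} and form the limit $\Gamma$.
The far field is $(-v,b)$, so now $r_\pm=-v/2\pm b$. For every fixed $L$ and
$\lambda\in\C_+$,
\[
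\Gamma(1,0;\lambda)=\lim\frac1T\int_0^T\int_L^{L+1}\Re(Y_{11}+Y_{12}m)\,dx\,dt .
\]
By \eqref{eq:J} and Weyl's nested discs, the restriction of $\phi$ to $[x,x+L]$ determines
$m(x)$ up to $O(e^{-2yL})$, in a continuous way. The integrand does not depend on a constant
phase of $\phi$. We use \eqref{eq:main1} and then let $L\to\infty$. The result is the value
for the limiting plane wave, $\Gamma(1,0;\cdot)=\gamma_{-u_-,c_-}$.

Let $s_0=-u_-/2-c_-$. By \eqref{eq:gamma}, $\gamma_{-u_-,c_-}$ is negative on the interval
$(s_0,u_-/2)$. Lemma \ref{lem:far} then gives $r_-\le s_0$ and $u_-/2\le r_+$. For $\xi<s_0$
the same function vanishes on the real axis and is negative off it. So it is not subharmonic
near any point of $(-\infty,s_0)$, and Lemma \ref{lem:far} gives $s_0\le r_-$. The relations
$s_0=r_-$ and $u_-/2\le r_+$ are the two assertions.
\end{proof}

\section{Local decay: proof of Proposition \ref{prop:loc}}

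We need unique continuation with a rough potential. The proof uses the weighted estimate of
Kenig, Ponce and Vega \cite{KPV}.

\begin{lemma}\label{lem:uc}
Let $z\in L^\infty_tL^2_x\cap L^2_tH^1_x$ solve $\im z_t+\frac12z_{xx}=Bz$ on an open
rectangle $I\times(x_1,x_2)$, with $B\in L^2_tL^\infty_x$. If $z=0$ near the side $x=x_1$,
then $z=0$.
\end{lemma}

\begin{proof}
We extend $z$ by zero to the left, and fix $t_0\in I$ and $x_3<x_2$. We pass to the
accelerated coordinate $s=x+C_0(t-t_0)^2$. After multiplication by a phase the equation keeps
its form, and $B$ changes by a locally bounded function.

Let $\theta(s)$ be smooth, equal to $1$ for $s\le x_3$ and to $0$ near $[x_2,\infty)$. For
$C_0$ large, $h=e^{-\tau s}\theta z$ has compact support. It solves
\[
\im h_t+\tfrac12(\partial_s+\tau)^2h=F,\qquad
\|F\|_{L^2}\le C\|h\|_{L^\infty L^2}+Ce^{-\tau x_3}.
\]
We take the Fourier transform in $s$. We integrate forward in time for frequencies
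$\varsigma>0$ and backward for $\varsigma<0$. This gives
\[
\sup_t|\widehat h(t,\varsigma)|\le
C\min\{1,|\tau\varsigma|^{-1/2}\}\,\|\widehat F(\cdot,\varsigma)\|_{L^2_t}.
\]
We split at $|\varsigma|=\tau^{-1/2}$ and use that $F$ has bounded support. Then
$\|h\|_{L^\infty L^2}\le C\tau^{-1/4}\|F\|_{L^2}$. For large $\tau$ we get
$\|h\|_{L^\infty L^2}\le Ce^{-\tau x_3}$, so $z=0$ for $s<x_3$. Since $t_0$ and $x_3$ are
arbitrary, $z=0$.
\end{proof}

Let $L>R$. On compact subsets of $(-\infty,-R]$ we have $e\le Cd$, so only $[-R,L]$ needs an
argument. We test \eqref{eq:mom} with $\zeta\in C_c^\infty(\R)$ such that $\zeta'=\theta^4$ on
$[-R,\infty)$, where $\theta$ is a cutoff equal to $1$ on $[-R,L]$. Since
$\int\zeta p=O(\mathcal E^{3/4})$, we get
\begin{equation}\label{eq:vir}
\begin{aligned}
&\int_0^T\!\!\int_{-R}^\infty\theta^4\big(|w_x|^2+\tfrac12\rho n^2\big)\\
&\qquad=\int_0^T\!\!\int_\R
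\Big(\tfrac14\zeta'''n-\zeta'\big(\rho n+up-\tfrac12\beta n_x\big)\Big)+o(T).
\end{aligned}
\end{equation}
We have $|p|+|n_x|\le3(1+|n|)^{1/2}|w_x|$, and $|\zeta'''|\le C\theta^2$ on $[-R,\infty)$.
Young's inequality then gives, for every $L$ and $T\ge1$,
\begin{equation}\label{eq:locb}
\int_0^T\int_{-L}^Le\,dx\,dt\le C_LT .
\end{equation}

\begin{claim}
For every $L$ we have $\int_0^T\int_{-L}^L|n|\,dx\,dt=o(T)$.
\end{claim}

\begin{proof}
For integers $j\ge1$ set
\[
e_j=\int_j^{j+1}\!\!\int_{-L-2}^{L+2}e,\qquad d_j=\int_j^{j+1}\mathcal D,\qquad
n_j=\int_j^{j+1}\!\!\int_{-L}^L|n|\le Ce_j^{1/2}.
\]
By \eqref{eq:locb}, the indices $j\le T$ with $e_j>\varepsilon^{-2}$ contribute
$O(\varepsilon T)$ to $\sum n_j$. For any $\varepsilon'>0$, there are only $o(T)$ indices with
$d_j>\varepsilon'$. So it is enough to show that $n_j\to0$ along any sequence with $e_j$
bounded and $d_j\to0$.

Along such a sequence, $w(j+\cdot)$ is bounded in $L^2_tH^1_x$ on $(0,1)\times(-L-1,L+1)$. By
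\eqref{eq:mass} it is also bounded in $L^\infty_tL^2_x$. So it is bounded in
$L^4_tL^\infty_x$ and in $L^6_{t,x}$. By the Aubin--Lions lemma, a subsequence converges in
$L^4_{t,x}$ to a solution $w_\infty$ of \eqref{eq:w}.

For $x<-R$ we have $\partial_xw_\infty=0$ and $|w_\infty|=1$. By \eqref{eq:w}, $w_\infty$ is
there a constant $e^{\im\vartheta}$. We apply Lemma \ref{lem:uc} to
$z=e^{-\im\mu t}\Psi(w_\infty-e^{\im\vartheta})$, first on $x<0$. Then $z(t,0)=0$, the delta
potential drops out of the equation for $z$, and we apply the lemma on the whole rectangle.
Thus $|w_\infty|=1$ and $n_j\to0$.
\end{proof}

Let $\overline n$ and $\overline p$ be the averages of $n$ and $p$ over $[0,T]$. By
\eqref{eq:locb} they are bounded in $W^{1,4/3}_{\rm loc}$ and in $L^{4/3}_{\rm loc}$
respectively. By the claim, $\overline n\rightharpoonup0$. By \eqref{eq:mass} and Proposition
\ref{prop:apriori}, any weak limit of $\rho\overline p$ is constant in $x$. It vanishes for
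$x<-R$, so $\overline p\rightharpoonup0$. Hence the right side of \eqref{eq:vir} is $o(T)$.
\qed

\section{Proof of Proposition \ref{prop:ex} and of Lemma \ref{lem:cone}}\label{sec:ex}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
A black hole has constant density for $x>0$, and for $x<0$ its density is a decreasing
solution of \eqref{eq:sol}. Let $c_+^2=sc_-^2$ with $0<s<1$, so that $u_+=u_-/s$. The matching
conditions are the equality of $\mu$ on the two sides, and $-\rho'(0^-)=4\Lambda\rho(0)$.

For the delta they give
\[
\frac{u_-^2}{c_-^2}=\frac{2s^2}{1+s},\qquad
c_-=2\Lambda\sqrt{\frac{s(1+s)}{(1-s)^3}} .
\]
For the step they give
\[
\frac{u_-^2}{c_-^2}=s,\qquad c_-=\frac{\sqrt{2hs}}{1-s}.
\]
Conversely, each $s\in(0,1)$ defines in this way a flow satisfying \eqref{eq:bh}. In both
cases $u_-+2c_-$ increases strictly from $0$ to $+\infty$ with $s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
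\textit{Step 1. The set $\{g\ne0\}\subset\C_+$ has two components, both unbounded.}
The function $|g|$ is subharmonic and locally bounded, so it belongs to $H^1_{\rm loc}(\C)$.
Let $U$ be a component, and let $g_U\in H^1_{\rm loc}(\C)$ be the even extension of
$|g|1_U$. We test $\Delta|g|\ge0$ with $\zeta\min\{g_U/\varepsilon,1\}$, where
$0\le\zeta\in C_c^\infty$. Letting $\varepsilon\to0$ we get
$\int\nabla g_U\cdot\nabla\zeta\le0$. So $g_U$ is subharmonic.

For $C_0$ large, the two quadrants $\{\pm\xi>C_0,\ y>C_0\}$ lie in two components of opposite
signs. For any other component, $g_U$ is supported in the cross $\min\{|\xi|,|y|\}\le C_0$.
This cross fills at most half of any disc of a fixed large radius $r_0$. By the mean value
inequality,
\[
\sup_{|\lambda|\le r}g_U\le\tfrac12\sup_{|\lambda|\le r+r_0}g_U .
\]
Polynomial growth forces $g_U=0$. So there is no other component.

In particular $g$ is the difference of two subharmonic functions of quadratic growth. Hence
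$\Delta g=2\pi\nu$ for a signed measure $\nu$ on $\R$, without atoms, with
$|\nu|([-r,r])=O(r^2)$ as $r\to\infty$.

\textit{Step 2. There is $s_0\in\R$ such that $\nu$ and the boundary values of $g$ are $\le0$
on $(-\infty,s_0)$ and $\ge0$ on $(s_0,\infty)$.}
The zero set $\mathcal Z$ of $g$ in $\C_+$ is a locally finite graph without cycles or end
points. By Step 1 it is a single arc, whose two ends leave every compact subset of $\C_+$.

Suppose that an end does not converge in $\R\cup\{\infty\}$. Then it crosses, at arbitrarily
small heights, all the vertical lines over some interval. By Fatou's theorem the boundary
values of $g$ vanish on that interval, and $g$ continues harmonically across it. Near a point
of the interval where $\partial_yg\ne0$ there are then no zeros in $\C_+$, a contradiction.
So both ends converge. By Step 1, at most one of the two limits is finite.

Near any real point which is not such a limit, $g$ has a fixed sign. There
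$\Delta g=\pm\Delta|g|$ has the same sign. Also, for $\zeta\in C_c^\infty(\C)$,
\[
2\pi\int\zeta(s/r)\,d\nu(s)=4r^2\int_\R\xi\,\zeta(\xi)\,d\xi+O(r).
\]
So $\nu$ is positive somewhere near $+\infty$ and negative somewhere near $-\infty$.
Therefore $\mathcal Z$ has exactly one finite end $s_0$, and the signs are as stated.

\textit{Step 3. The arc $\mathcal Z$ lies in the cone $|\xi-s_0|<y$.}
We translate to $s_0=0$. By the Riesz--Hadamard representation, for real constants $a_j$,
\begin{align*}
g(\lambda)={}&a_0+a_1\xi+a_2(\xi^2-y^2)+\int_{|s|\le1}\log|\lambda-s|\,d\nu\\
&+\int_{|s|>1}\Big(\log\Big|1-\frac\lambda s\Big|
+\Re\Big(\frac\lambda s+\frac{\lambda^2}{2s^2}\Big)\Big)d\nu .
\end{align*}
For almost every small $r>0$, Step 2 gives
\[
0\le g(r)-g(-r)=2a_1r-\int_{|s|\le1}\log\Big|\frac{r+s}{r-s}\Big|\,d\nu+O(r^3).
\]
The logarithm and $\nu$ both have the sign of $s$. By Fatou's lemma,
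\[
a_3:=a_1-\int_{|s|\le1}\frac{d\nu}s\ge0 .
\]
In particular $g_0=a_0+\int_{|s|\le1}\log|s|\,d\nu$ is finite. The mean of
$\big|\log|1-\xi/s|\big|$ over $|\xi|<r$ is $O(r/|s|)$. So the mean of $|g-g_0|$ over $(-r,r)$
tends to $0$ with $r$, and the signs in Step 2 force $g_0=0$.

On the two rays $y=|\xi|$ the representation now becomes
\[
g=a_3\xi+\int_\R\Theta(\xi/s)\,d\nu(s),\qquad
\Theta(\tau)=\tau+\tfrac12\log(1-2\tau+2\tau^2).
\]
We have $\Theta(0)=0$ and $\Theta'=2\tau^2/(1-2\tau+2\tau^2)$. So $\Theta(\tau)$ has the sign
of $\tau$, and on the rays $g$ has strictly the sign of $\xi$. The connected set $\mathcal Z$
misses both rays and meets the cone between them. Hence it lies in that cone.

Finally, $g(\xi_1+\im y_1)=0$ implies $s_0>\xi_1-y_1$ by Step 3. The lemma follows from
Step 2.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} D. Arcoya, S. L\'opez-Mart\'inez and M. Mart\'inez-Teruel, Critical velocities
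for the 1D Gross--Pitaevskii equation with a traveling measure potential, arXiv:2612.21901.

\bibitem{Caz} T. Cazenave, \textit{Semilinear Schr\"odinger equations}, Courant Lecture Notes
10, AMS, 2003.

\bibitem{CS} W. Craig and B. Simon, Subharmonicity of the Lyaponov index, Duke Math. J. 50
(1983), 551--560.

\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Rational
Mech. Anal. 70 (1979), 167--179.

\bibitem{DP} P. Deift and J. Park, Long-time asymptotics for solutions of the NLS equation
with a delta potential and even initial data, Int. Math. Res. Not. (2011), 5505--5624.

\bibitem{dN} J. R. M. de Nova, D. Gu\'ery-Odelin, F. Sols and I. Zapata, Birth of a
quasi-stationary black hole in an outcoupled Bose--Einstein condensate, New J. Phys. 16
(2014), 123033.

\bibitem{DL} F. Dubois and P. LeFloch, Boundary conditions for nonlinear hyperbolic systems of
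conservation laws, J. Differential Equations 71 (1988), 93--122.

\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \textit{Hamiltonian methods in the theory of
solitons}, Springer, 1987.

\bibitem{FIS} A. S. Fokas, A. R. Its and L.-Y. Sung, The nonlinear Schr\"odinger equation on
the half-line, Nonlinearity 18 (2005), 1771--1822.

\bibitem{GACZ} L. J. Garay, J. R. Anglin, J. I. Cirac and P. Zoller, Sonic analog of
gravitational black holes in Bose--Einstein condensates, Phys. Rev. Lett. 85 (2000), 4643.

\bibitem{Ha} V. Hakim, Nonlinear Schr\"odinger flow past an obstacle in one dimension, Phys.
Rev. E 55 (1997), 2835.

\bibitem{Je} R. Jenkins, Regularization of a sharp shock by the defocusing nonlinear
Schr\"odinger equation, Nonlinearity 28 (2015), 2131--2180.

\bibitem{KP} A. M. Kamchatnov and N. Pavloff, Generation of dispersive shock waves by the flow
of a Bose--Einstein condensate past a narrow obstacle, Phys. Rev. A 85 (2012), 033603;
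arXiv:1111.5134.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, On unique continuation for nonlinear
Schr\"odinger equations, Comm. Pure Appl. Math. 56 (2003), 1247--1262.

\bibitem{KL} H. Koch and X. Liao, Conserved energies for the one dimensional Gross--Pitaevskii
equation, Adv. Math. 377 (2021), 107467.

\bibitem{La} O. Lahav et al., Realization of a sonic black hole analog in a Bose--Einstein
condensate, Phys. Rev. Lett. 105 (2010), 240401.

\bibitem{LRCP} P.-\'E. Larr\'e, A. Recati, I. Carusotto and N. Pavloff, Quantum fluctuations
around black hole horizons in Bose--Einstein condensates, Phys. Rev. A 85 (2012), 013621.

\bibitem{LM} L. Lassoued and P. Mironescu, Ginzburg--Landau type energy with discontinuous
constraint, J. Anal. Math. 77 (1999), 1--26.

\bibitem{Le} C. D. Levermore, The hyperbolic nature of the zero dispersion KdV limit, Comm.
Partial Differential Equations 13 (1988), 495--514.

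\bibitem{LZ} F. Lin and P. Zhang, Semiclassical limit of the Gross--Pitaevskii equation in an
exterior domain, Arch. Ration. Mech. Anal. 179 (2006), 79--107.

\bibitem{Ma} M. Mari\c s, Stationary solutions to a nonlinear Schr\"odinger equation with
potential in one dimension, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003), 409--437.

\bibitem{MCP} F. Michel, J.-F. Coupechoux and R. Parentani, Phonon spectrum and correlations
in a transonic flow of an atomic Bose gas, Phys. Rev. D 94 (2016), 084027.

\bibitem{MPZ} F. Michel, R. Parentani and R. Zegers, No-hair theorems for analogue black
holes, Phys. Rev. D 93 (2016), 065039.

\bibitem{OS} M. Ohnawa and M. Suzuki, Asymptotic stability of transonic steady nozzle flows,
arXiv:2610.33951.

\bibitem{Un} W. G. Unruh, Experimental black-hole evaporation?, Phys. Rev. Lett. 46 (1981),
1351.

\end{thebibliography}

\end{document}
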